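# Splitting of cyclic operads: structure, characters and graph homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton proved that six particular operads are anticyclic, studied their characters, and proposed studying their graph complexes. We prove that splitting exchanges cyclic and anticyclic operads, with no restriction on generators or relations. We give a Koszulness criterion that is stable under splitting, and compute the characters of all iterated splittings of Lie, Ass and Com. Finally, we identify the graph homology of Perm and Dias, in every loop order, with twisted homology of Out(𝔽_g) and of mapping class groups.

## 1. Known results and new results

We work over ℚ. Operads have no operations of arity 0, and ⊗ between operads is the Hadamard product.

The *splitting* $\operatorname{pre}Q$ of an operad $Q$ [BBGN, GuK, PBG] has an operation $q^i$, linear and equivariant in $q$, for each $q\in Q$ and each input $i$ of $q$. The identity splits to the identity, and
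$$
(p\circ_a q)^i=\begin{cases}p^a\circ_a q^i&\text{if $i$ is an input of $q$,}\\ p^i\circ_a\sum_j q^j&\text{otherwise.}\end{cases}\tag{1}
$$
The splittings of Lie, Ass and Com are PreLie, Dend and Zinb. The operads $\operatorname{pre}^2\mathrm{Ass}$, $\operatorname{pre}^3\mathrm{Ass}$ and $\operatorname{pre}^2\mathrm{Lie}$ govern quadri-algebras, octo-algebras and L-dendriform algebras.

### Previous work

* Chapoton [C1] proved that Leib → Dias → Perm and PreLie → Dend → Zinb are diagrams of anticyclic operads. The first is obtained by tensoring Lie → Ass → Com with Perm. He computed five characters and conjectured a formula for PreLie, to which he returned in [C2]. No novelty is claimed here for these six characters.
* For binary quadratic $Q$, an anticyclic structure on $\operatorname{pre}Q$ can be assembled from Koszul duality for cyclic operads [GeK] and the description of splitting as a Manin product [BBGN].
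* Manin products need not preserve Koszulness [Val]. The operad $\operatorname{pre}^2\mathrm{Ass}$ is Koszul [Val, Vat, Fo]. Vatne [Vat] indicates an extension to all $\operatorname{pre}^k\mathrm{Ass}$, conditional on a further lemma.
* Kontsevich identified the graph homology of the cyclic operads Lie and Ass with the cohomology of $\mathrm{Out}(\mathbb F_g)$ and of mapping class groups [Ko, CV]. I know of no such identification for any of Chapoton's six operads.

### Results

**Theorem A.** *Let $Q$ be any cyclic (resp. anticyclic) operad. Then $\operatorname{pre}Q$ has a unique anticyclic (resp. cyclic) structure for which*
$$Q\to\mathrm{Perm}\otimes\operatorname{pre}Q,\qquad q\mapsto\textstyle\sum_i e_i\otimes q^i,$$
*is a morphism of cyclic (resp. anticyclic) operads. Here $(e_i)$ is the standard basis of Perm. The structure is functorial in $Q$. For Lie → Ass → Com it is Chapoton's structure on PreLie → Dend → Zinb.*

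For an operad $P$ with $P(1)=\mathbb Q$, put $\partial P(S)=P(S\sqcup\{*\})$. Composition at $*$ makes $\partial P$ a twisted associative algebra. It is *Koszul* if its bar homology on each finite set $S$ lies in degree $|S|$. For a Koszul operad $Q$, Khoroshkin [Kh] proved that $\partial(Q^!)$ is Koszul exactly when the enveloping algebras of $Q$-algebras have the PBW property.

**Theorem B.** *Let $Q$ be a finitely generated binary quadratic Koszul operad such that $\partial(Q^!)$ is Koszul. Then every $\operatorname{pre}^kQ$ has the same properties, and its Koszul dual is $\mathrm{Perm}^{\otimes k}\otimes Q^!$. In particular,*
$$\operatorname{pre}^k\mathrm{Lie}\to\operatorname{pre}^k\mathrm{Ass}\to\operatorname{pre}^k\mathrm{Com}$$
*is a diagram of Koszul operads, cyclic for even $k$ and anticyclic for odd $k$.*

Let $\sigma\in\mathfrak S_N$, with $N\ge2$, have $m_j$ cycles of length $j$. Let $f_j=\sum_{d\mid j}dm_d$ be the number of fixed points of $\sigma^j$. Write $\chi_O(\sigma)$ for the trace of $\sigma$ on $O(N-1)$.

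**Theorem C.** *(a) Let $k\ge1$. Put*
$$b_k=e^{-x}\sum_{n\ge0}n^k\frac{x^n}{n!},\qquad w_1=e^{-x}\sum_{n\ge0}(n-1)^{k+1}\frac{x^n}{n!},\qquad w_j=1\quad(j\ge2).$$
*Then, expanding in Laurent series at $0$,*
$$\chi_{\operatorname{pre}^k\mathrm{Lie}}(\sigma)=\prod_{j\ge1}(-j)^{m_j}m_j!\;[x^0]\left(\frac{w_j\,b_{k+1}}{b_k^{\,m_j+1}}\;e^{(1-f_j)x/j}\right).$$

*(b) Let $k\ge0$ and $h_k=-x/\sum_{n\ge1}n^k(-x)^n$. Both $\operatorname{pre}^k\mathrm{Ass}(n)$ and $\operatorname{pre}^{k+1}\mathrm{Com}(n)$ have dimension $(n-1)!\,[x^{n-1}]h_k^n$. Their characters vanish unless all cycles of $\sigma$ have the same length. For $m$ cycles of length $d>1$, the values are respectively $\varphi(d)c$ and $\mu(d)c$, where $\varphi,\mu$ are the Euler and Möbius functions and*
$$c=(-1)^kd^{m-1}(m-1)!\;[x^{m-1}]\frac{h_k^m}{1+x}.$$

For $k=1$, part (a) is the formula of [C1, Conjecture 5.8].

For an anticyclic operad $D$ and $g\ge2$, let $\mathrm{GC}_g(D)$ be its complex of connected graphs of first Betti number $g$, graded by the number of vertices (see §5). We use two simplicial complexes.

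* $B_g$ is the complex of partial bases of the free group $\mathbb F_g$. Its simplices are the sets of conjugacy classes represented by part of a basis.
* Let $\Sigma_{h,n}$ be the oriented surface of genus $h$ with $n\ge1$ punctures. The simplices of $X_{h,n}$ are the sets of isotopy classes of disjoint oriented simple closed curves that are linearly independent in $H_1(\Sigma_{h,n})$. Peripheral curves are allowed.

Mapping classes preserve orientation and may permute punctures.

**Theorem D.** *For all $g\ge2$ and all $d$,*
$$H_d\,\mathrm{GC}_g(\mathrm{Perm})\cong H_{d-g}\big(\mathrm{Out}(\mathbb F_g);\widetilde H_{g-1}(B_g)\big),$$
$$H_d\,\mathrm{GC}_g(\mathrm{Dias})\cong\bigoplus_{\substack{2h+n-1=g\\ n\ge1}}H_{d-(h+n-1)}\big(\mathrm{Mod}(\Sigma_{h,n});\widetilde H_{h+n-2}(X_{h,n})\big).$$
*The same holds when both sides are twisted by $\det H_1$. In particular, the first group vanishes for $d<g$, and the second for $d<g/2$.*

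Like Kontsevich's theorem, this is an identification rather than a computation of Betti numbers. We do not identify the graph homology of Chapoton's other four operads.

## 2. Proof of Theorem A

Let $\varepsilon=\pm1$. An *$\varepsilon$-cyclic operad* consists of spaces $P((S))$ for finite sets with $|S|\ge2$, units $1_{a,b}\in P((\{a,b\}))$, and compositions
$$ {}_a\!\circ_b:P((S))\otimes P((T))\to P(((S\setminus a)\sqcup(T\setminus b))).$$
These are natural in bijections and satisfy
$$x\,{}_a\!\circ_b y=\varepsilon\,y\,{}_b\!\circ_a x,\qquad 1_{a,b}=\varepsilon1_{b,a},\qquad (x\,{}_a\!\circ_b y)\,{}_c\!\circ_d z=x\,{}_a\!\circ_b(y\,{}_c\!\circ_d z),$$
where $c\in T\setminus b$. Moreover, $x\,{}_a\!\circ_b1_{b,c}$ is $x$ with $a$ renamed $c$. These are the cyclic ($\varepsilon=1$) and anticyclic ($\varepsilon=-1$) operads of [GeK].

The underlying operad is $UP(I)=P((I\sqcup\{0\}))$, with $\circ_i={}_i\!\circ_0$ and unit $1_{0,1}$. Signs multiply under Hadamard products.

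The space $\mathrm{Perm}((S))$ consists of the vectors of sum zero in $\mathbb Q^S$, with
$$u\,{}_a\!\circ_b w=u_a\,w|_{T\setminus b}-w_b\,u|_{S\setminus a}.\tag{2}$$
In the basis $e_i=[i]-[0]$, the composite $e_i\circ_a e_j$ is $e_j$ if $i=a$ and $e_i$ otherwise. This is Chapoton's structure [C1, Theorem 5.2].

Let $C$ be an operad with finite-dimensional components. The functor $C\otimes-$ has a left adjoint $L_C$. The operad $L_CQ$ is generated by the spaces $C(I)^*\otimes Q(I)$, subject to the relations saying that the coevaluation $\eta:Q\to C\otimes L_CQ$ preserves units and compositions. For $C=\mathrm{Perm}$ these are the relations (1), so $\operatorname{pre}=L_{\mathrm{Perm}}$.

**Proposition 2.1.** *If $C$ is $\delta$-cyclic and $Q$ is $\varepsilon$-cyclic, then $L_CQ$ has a unique $\delta\varepsilon$-cyclic structure making $\eta$ a morphism of $\varepsilon$-cyclic operads. It is functorial in $Q$.*

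*Proof.* We use the right adjoint of $U$, which is known for cyclic operads [DH]. For an operad $O$, put
$$R_\varepsilon O((S))=\prod_{s\in S}O(S\setminus s),\qquad
(x\,{}_a\!\circ_b y)_s=\begin{cases}x_s\circ_a y_b&s\in S\setminus a,\\ \varepsilon\,y_s\circ_b x_a&s\in T\setminus b.\end{cases}\tag{3}$$
Let $1_{a,b}$ have components $\mathrm{id}$ at $a$ and $\varepsilon\,\mathrm{id}$ at $b$. The symmetry and unit axioms are immediate. According as $s$ is a label of $x$, $y$ or $z$, both sides of the associativity axiom have $s$-component
$$x_s\circ_a(y_b\circ_c z_d),\qquad \varepsilon\,(y_s\circ_b x_a)\circ_c z_d,\qquad z_s\circ_d(y_c\circ_b x_a).$$
So $R_\varepsilon O$ is $\varepsilon$-cyclic.

In any $\varepsilon$-cyclic operad $P$, the rule in (3) holds if $x_s$ denotes $x$ with $s$ renamed $0$. Hence a morphism $f:UP\to O$ gives a morphism $P\to R_\varepsilon O$, $x\mapsto(f(x_s))_s$. By equivariance, every morphism $P\to R_\varepsilon O$ arises uniquely in this way. Thus $R_\varepsilon$ is right adjoint to $U$.

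The same rule shows that $c\otimes(x_s)_s\mapsto(c_s\otimes x_s)_s$ is an isomorphism
$$C\otimes R_{\delta\varepsilon}O\cong R_\varepsilon(UC\otimes O).$$

The functor $C\otimes-$ from $\delta\varepsilon$-cyclic to $\varepsilon$-cyclic operads has a left adjoint $L'$, constructed by generators and relations just as $L_C$ was. Naturally in $O$,
$$\begin{aligned}\mathrm{Hom}(UL'Q,O)&=\mathrm{Hom}(L'Q,R_{\delta\varepsilon}O)=\mathrm{Hom}(Q,C\otimes R_{\delta\varepsilon}O)\\&=\mathrm{Hom}(Q,R_\varepsilon(UC\otimes O))=\mathrm{Hom}(UQ,UC\otimes O).\end{aligned}$$
Therefore $UL'Q\cong L_CQ$, and the unit of $L'$ corresponds to $\eta$. This proves existence and functoriality.

Equivariance of $\eta$ determines the extended symmetric group actions on the generators of $L_CQ$. The rule in (3) then determines them on composites. This proves uniqueness. ∎

It remains to compare with Chapoton's structures. His 3-cycle $\tau$ acts by
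$$\tau e_1=-e_2,\quad\tau e_2=e_1-e_2,\qquad\tau(\prec)=-(\prec+\succ),\quad\tau(\succ)=\;\prec .$$
So it fixes $\eta(x_1x_2)=e_1\otimes{\prec}+e_2\otimes{\succ}$. Since $x_1x_2$ is $\tau$-invariant and generates Ass, uniqueness shows that the two structures on Dend agree. They then agree on the suboperad PreLie and the quotient Zinb. Theorem A is proved. ∎

**Koszul duals.** For a finitely generated binary quadratic operad $D$, we have $D^!=L_D\mathrm{Lie}$ (compare [GiK]). Indeed, an antisymmetric element of $D(2)\otimes O(2)$ is an equivariant map $D^!(2)\to O(2)$, and its Jacobi identity says that the relations orthogonal to those of $D$ hold in $O$.

If $D$ is cyclic or anticyclic, Proposition 2.1 makes $\tau$ act on $D^!(2)$ contragrediently to $D(2)$. This is the usual Koszul dual structure [C1, §2]. Left adjoints compose, so whenever $P$ and $\mathrm{Perm}\otimes P$ are both binary quadratic,
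$$(\mathrm{Perm}\otimes P)^!=L_{\mathrm{Perm}}L_P\mathrm{Lie}=\operatorname{pre}(P^!).\tag{4}$$
This identification respects the cyclic or anticyclic structures, if present.

## 3. Proof of Theorem B

Here $P$ is concentrated in degree zero, has finite-dimensional components, and satisfies $P(1)=\mathbb Q$. Such an operad is binary quadratic and Koszul exactly when its bar homology in arity $n$ lies in degree $n-1$ [LV, Chapters 6–7].

**Lemma 3.1.** *If $\partial P$ is Koszul, then $D=\mathrm{Perm}\otimes P$ is binary quadratic and Koszul.*

*Proof.* Let $V$ be a vector space in weight 1 and degree 0, regarded as a $D$-algebra with trivial operations. Let $C$ be the bar construction of $D$ evaluated on $V$, and put $H=H_*(C)$. It suffices to show, for every $V$, that the weight $w$ part of $H$ lies in degree $w-1$.

Acyclicity of the augmented bar construction [LV, §6.5] gives a resolution $M=(D(C),d)\to V$. The linear part of $d$ is the differential of $C$.

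The morphism $D\to P$, $e_i\otimes p\mapsto p$, gives a dg $P$-algebra $A=(P(C),\bar d)$ as a quotient of $M$. Its enveloping algebra is $\mathcal U=(\partial P(C),\bar d)$. The formula
$$p(\bar m_1,\dots,\bar m_n,*)\cdot m=(e_*\otimes p)(m_1,\dots,m_n,m)$$
makes $M$ a dg $\mathcal U$-module. It is well defined because $e_*\circ_a e_j=e_*$ for all $a\ne*$ and all $j$.

Since $D(I)=\bigoplus_{i\in I}\partial P(I\setminus i)$, we have $M=\mathcal U\otimes C$ as a graded module. The weight grading makes it semifree. The map $M\to V$ is $\mathcal U$-linear for the trivial action on $V$. Hence
$$C=\mathbb Q\otimes_{\mathcal U}M\simeq\mathbb Q\otimes^{\mathbb L}_{\mathcal U}V=(\mathbb Q\otimes^{\mathbb L}_{\mathcal U}\mathbb Q)\otimes V.$$

Filter the bar complex of $\mathcal U$ by the number of letters from $C$. This filtration is finite in each weight, and only the linear part of $\bar d$ survives in the associated graded. So $H$ is, as a bigraded space, a subquotient of
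$$\bigoplus_{n\ge0}\big(\mathrm{Tor}^{\partial P}(\mathbb Q,\mathbb Q)(n)\otimes_{\mathfrak S_n}H^{\otimes n}\big)\otimes V.$$
A term of weight $w$ has factors from $H$ of weights $w_1,\dots,w_n$ with sum $w-1$. By induction on $w$, its degree is $n+\sum(w_i-1)=w-1$. ∎

**Lemma 3.2.** *If $\partial P$ is Koszul, so is $\partial(\mathrm{Perm}\otimes P)$.*

*Proof.* Put $E=\partial\mathrm{Perm}$. The space $E(S)$ has basis $S\sqcup\{*\}$, with products $*\cdot t=t$ and $s\cdot t=s$ for $s\ne*$.

Take the minimal model $T(W)\to\partial P$. Here $W(S)$ lies in degree $|S|-1$, $W(\emptyset)=0$, and the differential is decomposable. The Hadamard product $E\otimes T(W)$ is quasi-isomorphic to $E\otimes\partial P=\partial(\mathrm{Perm}\otimes P)$.

Filter its bar complex by the number of letters from $W$. On a set $S$, the associated graded is the sum, over ordered partitions $S=S_1\sqcup\dots\sqcup S_m$, of
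$$W(S_1)\otimes\dots\otimes W(S_m)\otimes C(S_1,\dots,S_m).$$
In degree $r$, the last factor is the sum of $E(T_1)\otimes\dots\otimes E(T_r)$ over all mergers of $S_1,\dots,S_m$ into $r$ consecutive blocks $T_i$. It carries the bar differential. It suffices to show that its homology lies in degree $m$, since $m+\sum(|S_i|-1)=|S|$.

Let $J\subset E$ be the ideal of vectors with coefficient sum zero. Let $C'\subset C$ be the subcomplex with first factor in $J$. We prove the claim for $C$ and $C'$ together, by induction on $m$. It is clear for $m=1$. For $m\ge2$, the two complexes are the cones of the multiplication maps
$$E(S_1)\otimes C(S_2,\dots,S_m)\to C(S_1\cup S_2,\dots,S_m),$$
$$J(S_1)\otimes C(S_2,\dots,S_m)\to C'(S_1\cup S_2,\dots,S_m).$$

The map $E(S_1)\otimes E(T)\to E(S_1\cup T)$ is onto, with kernel $\mathbb Q^{S_1}\otimes J(T)$.

The map $J(S_1)\otimes E(T)\to J(S_1\cup T)$ sends $(s-*)\otimes t$ to $s-t$. It is the boundary map of the complete bipartite graph on $S_1$ and $T\sqcup\{*\}$. So it is onto, with kernel $Z\otimes J(T)$, where $Z\subset\mathbb Q^{S_1}$ is the sum-zero subspace.

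Each cone is therefore quasi-isomorphic to a sum of copies of $C'(S_2,\dots,S_m)$, shifted up by one. The induction follows. ∎

Apply the two lemmas repeatedly to $P=Q^!$, and use (4). This proves the general statement of Theorem B.

For $P=\mathrm{Com},\mathrm{Ass},\mathrm{Lie}$, the algebra $\partial P(V)$ is respectively $S(V)$, $T(V)\otimes T(V)^{\mathrm{op}}$, $T(V)$. These are Koszul for every $V$, so $\partial P$ is Koszul. ∎

**Remark.** The hypothesis on $\partial(Q^!)$ cannot simply be omitted (compare [Val]). Let $P$ be free on one commutative product, so that $P$ and $P^!$ are cyclic and Koszul. The exponential generating series of $\mathrm{Perm}\otimes P$ is $x/\sqrt{1-2x}$. Its inverse is $y-y^2+y^3/2-y^5/8+\cdots$, and the negative coefficient of $y^5$ rules out Koszulness of $\mathrm{Perm}\otimes P$.

## 4. Proof of Theorem C

Let $\mathrm{Ch}(D)$ be the sum of the Frobenius characteristics of the $\mathfrak S_N$-modules $D((N))$, $N\ge2$. For a Koszul cyclic or anticyclic operad $D$, put
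$$F=\mathrm{Ch}(D),\qquad f=\partial F/\partial p_1,\qquad G=\mathrm{Ch}(D^!)(-p_1,-p_2,\dots),\qquad\theta=p_1\,\partial/\partial p_1.$$
The Legendre transform formula ([GeK], [C1, §2]) states that
$$G\circ f=(\theta-1)F,\tag{5}$$
where $\circ$ is plethysm. By the definition of $G$,
$$\chi_{D^!}(\sigma)=\Big(\prod_j(-j)^{m_j}m_j!\Big)\,\Big[\prod_jp_j^{m_j}\Big]G.\tag{6}$$
The trace of $\sigma$ on $\mathrm{Perm}((N))$ is $m_1-1$. So tensoring with Perm acts on $\mathrm{Ch}$ as $\theta-1$. Theorem B and (4) allow us to apply (5) below.

**(a)** Take $D=\mathrm{Perm}^{\otimes k}$ and put $E=\exp\sum_jp_j/j$. Then
$$F=(\theta-1)^kE-(-1)^k,\qquad f=b_k(p_1)E,\qquad G\circ f=w_1(p_1)E+(-1)^k.$$
Set $p_j=0$ for $j>N$. Plethysm with $f$ substitutes for $p_j$ the series
$$y_j=b_k(p_j)\exp\sum_lp_{jl}/l,$$
which is $p_j$ times a unit. The multivariate Lagrange formula says that the coefficient in (6) is the constant term of
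$$(G\circ f)\,\prod_jy_j^{-m_j}\,\det\left(\frac{\partial\log y_i}{\partial\log p_j}\right).$$
The summand $(-1)^k$ of $G\circ f$ contributes zero, by the same formula applied to a constant series. The matrix is triangular, with diagonal entries $b_{k+1}(p_j)/b_k(p_j)$. Finally,
$$\prod_jy_j^{-m_j}=\prod_jb_k(p_j)^{-m_j}e^{-f_jp_j/j}.$$
The constant term therefore factors over $j$, giving the stated product.

**(b)** Take $D=\mathrm{Perm}^{\otimes k}\otimes\mathrm{Ass}$ and $a=\varphi$, or $D=\mathrm{Perm}^{\otimes k}\otimes\mathrm{Leib}$ and $a=\mu$. The Koszul duals are $\operatorname{pre}^k\mathrm{Ass}$ and $\operatorname{pre}^{k+1}\mathrm{Com}$.

For $k=0$ we have $F=\sum_{N\ge2}\frac1N\sum_{d\mid N}a(d)p_d^{N/d}$ [C1, §§5–6]. Hence in general
$$F=\sum_{N\ge2}\frac{(N-1)^k}{N}p_1^N-(-1)^k\sum_{d>1}\frac{a(d)}d\log(1-p_d),\qquad f=\sum_{n\ge1}n^kp_1^n.$$
Let $u$ be the compositional inverse of the one-variable series $f$. Equation (5) gives
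$$G=\int_0^{p_1}u(y)\,dy+(-1)^k\sum_{d>1}\frac{a(d)}d\log\big(1-u(p_d)\big).$$
By Lagrange inversion,
$$[y^n]u=\frac{(-1)^{n-1}}n[x^{n-1}]h_k^n,\qquad[y^m]\log(1-u)=\frac{(-1)^m}m[x^{m-1}]\frac{h_k^m}{1+x}.$$
Substituting in (6) proves (b). ∎

## 5. Proof of Theorem D

Unless otherwise stated, graphs are finite and connected, have first Betti number $g\ge2$, and have all valences at least 3. Loops and multiple edges are allowed. Let $H_v$ be the set of half-edges at a vertex $v$. For anticyclic $D$,
$$\mathrm{GC}_g(D)=\bigoplus_G\Big(\bigotimes_vD((H_v))[1]\Big)_{\mathrm{Aut}\,G}.$$
Each vertex has degree 1, and the Koszul sign rule applies. The differential is the sum of the contractions of non-loop edges $\{a,b\}$, using ${}_a\!\circ_b$.

We treat two cases together.

* **Case I.** $\Gamma=\mathrm{Out}(\mathbb F_g)$, $X=B_g$ and $r=g$. A *marked graph* is a graph with an outer isomorphism $\pi_1G\cong\mathbb F_g$.
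* **Case II.** $\Sigma=\Sigma_{h,n}$ with $2h+n-1=g$, $\Gamma=\mathrm{Mod}(\Sigma)$, $X=X_{h,n}$ and $r=h+n-1$. A *marked graph* is an isotopy class of spines of $\Sigma$. A spine is an embedded graph whose complement consists of once-punctured discs.

Marked graphs have no nontrivial automorphisms. Their $\Gamma$-orbits are the graphs in Case I, and the ribbon graphs of type $(h,n)$ in Case II. The stabilizers are the corresponding finite automorphism groups. Hence
$$\widehat C=\bigoplus_{G\text{ marked}}\ \bigotimes_v\mathrm{Perm}((H_v))[1]$$
is a bounded complex of projective $\mathbb Q\Gamma$-modules.

In Case I its coinvariants are $\mathrm{GC}_g(\mathrm{Perm})$. In Case II they are the $(h,n)$ summand of $\mathrm{GC}_g(\mathrm{Dias})$. This is because $\mathrm{Dias}=\mathrm{Perm}\otimes\mathrm{Ass}$ [C1, §6], and $\mathrm{Ass}((S))$ has the cyclic orders on $S$ as a basis.

Let $A(X)$ be the augmented chain complex of $X$, with $m$-vertex simplices in degree $m$.

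**Proposition 5.1.** *There is a $\Gamma$-equivariant quasi-isomorphism $\widehat C\to A(X)$.*

*Proof.* We construct quasi-isomorphisms $\widehat C\to K\to\mathrm{PF}\to A(X)$. The complex PF is an enlargement of the forested graph complex of [CV]. All filtrations below are finite.

**Step 1: resolving Perm.** Let $K(G)$ be the subspace of the exterior algebra on the half-edges of $G$ spanned by monomials containing at most one half-edge at each vertex. Let $\iota_a$ be the odd derivation removing the half-edge $a$, and put $\partial=\sum_a\iota_a$. Then
$$(K(G),\partial)=\bigotimes_v\big(\mathbb Q^{H_v}\xrightarrow{\ \text{sum}\ }\mathbb Q\big).$$
Its homology is the subspace $\bigotimes_v\mathrm{Perm}((H_v))[1]$.

For a non-loop edge $e=\{a,b\}$, define $c_e:K(G)\to K(G/e)$ by applying $\iota_a+\iota_b$ and then setting $a=b=0$. The $c_e$ anticommute with $\partial$, and with each other whenever the composites are defined. Put $c=\sum_ec_e$, and give $K=\bigoplus_GK(G)$ the differential $\partial-c$.

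On vertex decorations $u,w$ at the ends of $e$, the map $c_e$ sends $u\wedge w$ to the composite (2). So, up to the overall sign of its differential, $\widehat C$ is a subcomplex of $K$. Filtering by the number of edges shows that the inclusion is a quasi-isomorphism.

**Step 2: passing to pseudoforests.** An *oriented pseudoforest* in $G$ is a set $F$ of edges in which each component contains at most one cycle, together with a direction on each cycle.

Let PF be spanned by pairs $(G,e_1\wedge\dots\wedge e_p)$, in degree $p$, where $F=\{e_1,\dots,e_p\}$ is an oriented pseudoforest. Its differential is $\partial-c$. Here $\partial$ removes an edge from $F$ and $c$ contracts a non-loop edge of $F$, both with the usual exterior signs. The direction of a broken cycle is forgotten.

The *support* of a monomial of $K(G)$ is the set of edges of which it contains a half. An edge is *doubled* if the monomial contains both halves. View each chosen half-edge as an arrow leaving its vertex. A component of the support with $v$ vertices has at least $v-1$ edges and at most $v$ arrows. So it is one of the following:

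1. a tree with no doubled edge, with all arrows pointing towards one vertex;
2. a tree with one doubled edge, with all other arrows pointing towards that edge;
3. a graph with one cycle and no doubled edge, where the cycle is coherently directed and all other arrows point towards it.

Define $\phi:K\to\mathrm{PF}$ to be zero on monomials with a doubled edge. On other monomials, $\phi$ replaces each half-edge by its edge and records the directions of the cycles.

The map $\phi$ commutes with $c$. It commutes with $\partial$ on monomials with no doubled edge. If exactly one edge is doubled, it lies in a tree component, and the two terms removing one of its halves have opposite images. If several are doubled, all terms map to zero. So $\phi$ is a chain map.

Filter by the number of edges of $G$ plus the size of the support. The associated graded differential on PF is zero. On $K$, for fixed $G$ and fixed support, we get a tensor product over the components of the support.

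* A tree contributes its cellular chain complex, with types 1 and 2 as vertices and edges. On this factor $\phi$ is the augmentation.
* A component with a cycle contributes its two directions. On this factor $\phi$ is an isomorphism.

Hence $\phi$ is a quasi-isomorphism.

**Step 3: the map to $A(X)$.** The cycles of an oriented pseudoforest are disjoint. So some spanning tree of $G$ contains all but one edge of each cycle. The directed cycles therefore represent part of a basis of $\pi_1G$, up to conjugacy, and they form a simplex of $X$.

Define $\psi:\mathrm{PF}\to A(X)$ by
$$\psi(G,e_1\wedge\dots\wedge e_m)=[e_1]\wedge\dots\wedge[e_m]$$
if all the $e_i$ are loops, and by zero otherwise. To see that this is a chain map, count the non-loop edges of $F$.

* If there are none, the differential is the simplicial boundary.
* If there is one, its removal and its contraction cancel under $\psi$.
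* If there are two and they are parallel, their two contractions cancel under $\psi$.

All other terms of the differential still contain a non-loop edge and map to zero.

Filter PF by the number of cycles, and $A(X)$ by degree. The associated graded of PF is a sum of complexes $\mathrm{PF}_\sigma$ indexed by the simplices $\sigma$ of $X$, including the empty one. It remains to prove the following claim.

> If $|\sigma|=m$, then $H_*(\mathrm{PF}_\sigma)$ is one-dimensional, lies in degree $m$, and is generated by any pair $(G,F)$ in which $F$ consists of $m$ loops.

**Step 4: collapsing the cycles.** Define a poset $\mathcal T_\sigma$, ordered by collapse of edges.

In Case I, represent $\sigma$ by part $x_1,\dots,x_m$ of a basis. Let $\mathcal T_\sigma$ consist of the minimal $\mathbb F_g$-trees with trivial edge stabilizers and no bivalent vertices, whose nontrivial vertex stabilizers are the conjugates of the $\langle x_i\rangle$. Call the corresponding $m$ vertices of the quotient graph *special*. Metrics on these trees, up to scale, form a projectivized deformation space. It is contractible in the weak topology [GL, §6].

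In Case II, cut $\Sigma$ along $\sigma$ and collapse each new boundary circle to a *special* point. Each component contains a puncture, since otherwise its boundary would give a homology relation. Let $\mathcal T_\sigma$ be the product, over components, of the posets of isotopy classes of spines that have the special points among their vertices. Special vertices may have any valence. For each component, metric spines up to scale are parametrized by a Teichmüller space times an open simplex [H2, §1], which is contractible. The only exception is a sphere with one puncture and one special point, whose unique spine is that point.

These spaces of metric objects are upward-closed unions of open simplices, so they retract onto the order complexes of their posets. Thus $\mathcal T_\sigma$ is contractible in both cases.

The intervals of $\mathcal T_\sigma$ are Boolean, so its realization is a cube complex. It has one cube of dimension $|\Phi|$ for each pair $(T,\Phi)$, where $\Phi$ is a forest with at most one special vertex in each component. In Case I, $\Phi$ lies in the quotient graph. The faces of a cube are obtained by removing an edge from $\Phi$ or contracting it.

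Now let $(G,F)$ be a generator of $\mathrm{PF}_\sigma$, with cycles $Z_1,\dots,Z_m$. In Case I, collapse the lifts of the cycles in the universal cover. In Case II, cut along the cycles and collapse both copies of each. This gives a cube $(T,\Phi)$ with $\Phi=F\setminus\bigcup Z_i$.

**Step 5: the fibres.** We describe all $(G,F)$ over a fixed $(T,\Phi)$.

In Case I, replace the vertex fixed by $x_i$ with a line on which $x_i$ acts by $t\mapsto t+1$, and reattach the incident half-edges equivariantly. If these form $n_i\ge1$ orbits, their positions up to translation form $\mathbb R^{n_i}/\mathbb R$. The hyperplanes $t_a-t_b\in\mathbb Z$ triangulate this space. The barycentric coordinates in each simplex are the lengths of the edges of $Z_i$.

Each open cell of $\prod_i\mathbb R^{n_i}/\mathbb R$ gives a marked graph over $T$, and every such graph arises this way. Distinct cells give distinct marked graphs, because $T$ has no nontrivial equivariant automorphism. Indeed, such an automorphism has bounded displacement, so it fixes all ends and hence all vertices.

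In Case II, restore an annulus around each curve and extend the half-edges from both sides to its core. By the standard description of cutting a surface [FM, §3.6], the only choice up to isotopy is the position of their endpoints on the universal cover of the core; this records Dehn twists as well. The half-edges on each side must keep their order. So each nonempty side imposes inequalities
$$t_1\le\dots\le t_p\le t_1+1.$$
These define a nonempty convex subcomplex of $\prod_i\mathbb R^{n_i}/\mathbb R$. Its distinct cells give distinct spines, since they give distinct marked graphs in the sense of Case I.

In both cases, the generators over $(T,\Phi)$ are the cells of a contractible complex, and contracting edges of the $Z_i$ is its cellular boundary.

Filter $\mathrm{PF}_\sigma$ by $|\Phi|$. The first page has one copy of $\mathbb Q$ for each $(T,\Phi)$, in degree $m+|\Phi|$. It is represented by any generator whose cycles are all loops. The induced differential removes or contracts an edge of $\Phi$, with opposite signs. So the first page is the cubical chain complex of $\mathcal T_\sigma$, shifted by $m$. Contractibility of $\mathcal T_\sigma$ proves the claim. ∎

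**Lemma 5.2.** *The homology of $A(X)$ is concentrated in degree $r$.*

*Proof.* In Case I, this follows from the theorem of Brück and Piterman [BP] that $B_g$ is Cohen–Macaulay of dimension $g-1$.

In Case II, let $Y$ be the analogue of $X$ for unoriented curves. A curve system is a simplex of $Y$ exactly when each complementary component contains a puncture. For a simplex $\tau$, possibly empty, put $A_\tau=A(\mathrm{lk}_Y\tau)$. We show by downward induction on $|\tau|$ that the homology of $A_\tau$ lies in degree $r-|\tau|$.

Suppose each component of $\Sigma\setminus\tau$ contains exactly one puncture. Then there are $n$ components, and their genera add up to $h-(|\tau|-n+1)=r-|\tau|$. The link is the join of their complexes of nonseparating curve systems. For a component of genus $h'$, that complex is homotopy equivalent to a wedge of $(h'-1)$-spheres [H1, Theorem 1.1]. This proves the assertion for $\tau$.

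Otherwise some component contains two punctures. Let $\gamma$ be a small curve around one of them. It is a vertex of the link, and it can be made disjoint from any curve system. So a simplex $\rho$ of the link lies outside the closed star of $\gamma$ exactly when $\gamma\notin\rho$ and $[\gamma]$ lies in the span of $\tau\cup\rho$.

By linear independence, such a $\rho$ has a unique minimal face $\rho_0$ with the same property, and $\rho_0\ne\emptyset$. The quotient of $A_\tau$ by the acyclic complex of the star is therefore
$$\bigoplus_{\rho_0}A_{\tau\cup\rho_0}[\,|\rho_0|\,],$$
where brackets shift degrees upwards. The induction hypothesis completes the assertion.

Finally, replace the two orientations $\gamma^+,\gamma^-$ of each curve by the basis $\gamma^+,\ \gamma^+-\gamma^-$. The second vector has boundary zero. Hence $A(X)\cong\bigoplus_\tau A_\tau[\,|\tau|\,]$, whose homology lies in degree $r$. ∎

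By Proposition 5.1 and Lemma 5.2, $\widehat C$ is a bounded complex of projective $\mathbb Q\Gamma$-modules whose only homology is $\widetilde H_{r-1}(X)$, in degree $r$. For any $\mathbb Q\Gamma$-module $L$, the hyperhomology spectral sequence gives
$$H_d\big((\widehat C\otimes L)_\Gamma\big)\cong H_{d-r}\big(\Gamma;\widetilde H_{r-1}(X)\otimes L\big).$$
Take $L=\mathbb Q$ or $L=\det H_1$. In Case II, sum over $(h,n)$ and note that $r=g-h\ge g/2$. Theorem D is proved. ∎

**A check.** For Perm and $g=2$, the theta graph, the dumbbell and the rose give the orbifold Euler characteristic $\frac4{12}+\frac48-\frac38=\frac{11}{24}$. The simplices of $B_2$ with $0,1,2$ vertices have stabilizers $\mathrm{GL}_2(\mathbb Z)$, $\mathbb Z\rtimes\mathbb Z/2$ and $\mathbb Z/2$. They give $-\frac1{24}-0+\frac12=\frac{11}{24}$.
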